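# Integral Twists and 2-Cocycles vs. Polar Deformations of Quantum Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** García and Gavarini proved that formal quantum groups can be deformed by *polar* twists and 2-cocycles, which are exponentials with a simple pole in $\hbar$. We prove the deformation theorem under a linear condition on one tensor factor, which we call *integrality*. This works for twists over any field and for 2-cocycles over any commutative ring.

Second, in characteristic zero we show that a twist is integral exactly when it is polar, and that $\dim\mathfrak g$ linear conditions suffice to test this.

Third, we determine the range of the procedure. Among all twists with poles of arbitrary order, we identify those that deform a given quantum group. We also exhibit a twist of a 7-dimensional Lie bialgebra that no change of coproduct on a quantum formal group can induce.

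*2020 MSC:* 17B37, 17B62. *Keywords:* Quantum Groups, Twists, Quantum Duality Principle.

## 1. Introduction

A Hopf algebra can be deformed by a twist, which conjugates its coproduct, or by a 2-cocycle, which conjugates its product. Formal quantum groups are Hopf algebras over $\Bbbk[[\hbar]]$ of two kinds: quantized universal enveloping algebras (QUEAs) and quantized formal series Hopf algebras (QFSHAs). By the Quantum Duality Principle (QDP), each QUEA $U$ contains a canonical QFSHA $F=U'$, and every QFSHA arises in this way. Seen from $F$, a twist of $U$ has poles in $\hbar$, and one may ask whether it still deforms $F$.

García and Gavarini show that it does when the twist is *polar*, that is, of the form $\exp(\hbar^{-1}\phi)$ with $\phi\in F\widetilde\otimes F$. They prove the dual statement for polar 2-cocycles of a QUEA, and they identify the semiclassical limits [GG, Theorems 3.3.5, 3.3.7, 3.4.4, 3.4.6]. The same exponential condition appears earlier in work of Enriquez and Halbout, under the name *admissibility*. They prove that it leaves $U'$ unchanged, even without the twist equation [EH2, Theorem 1.3]. All these results are sufficient conditions in characteristic zero.

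Our first contribution removes the exponential. Call a twist *integral* if it lies in the closure of $U\otimes U'$. We prove that integral twists leave $U'$ unchanged over any field, with no finiteness assumption (Theorem 3.1.2). The dual theorem holds over any commutative ring (Theorem 3.2.2). It therefore covers polynomial quantum groups over $\mathbb Z[q^{\pm1}]$, where polar objects are not defined.

Our second contribution is that, in the setting of [GG], integrality is *equivalent* to polarity (Theorem 4.2.1). For 2-cocycles this takes a simple form: $\sigma$ is polar if and only if $\sigma(a_i,-)$ has at most a simple pole for suitable lifts $a_1,\dots,a_N$ of a basis of the Lie algebra. The closest results we know are the polarity of $R$-matrices [EH1] and a theorem of Karabegov [Ka]. The latter says that a star product obeys order bounds in *both* arguments exactly when it has an exponential form. In the linearization formula of [EEM], as presented in [TX], admissibility and membership in $U'\otimes U\cap U\otimes U'$ are listed as separate hypotheses. Our theorem shows that half of the second one implies the first.

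Our third contribution is a necessary and sufficient form of the deformation theorem. It is known that a gauge transformation makes a twist admissible ([HT, §4], after [EH3, Proposition 5.2]). We prove that this transformation is unique up to a polar one, and that the twist deforms $F$ if and only if the transformation normalizes $F$ (Theorem 5.1.1). Thus poles of higher order can occur. They never do if $S(\mathfrak g)^{\mathfrak g}=\Bbbk$, and they always do if the Poisson group has a non-constant Casimir function. Finally, we show that some Lie twists, in the sense of [GG], are not the limit of any deformation of the coproduct of a QFSHA (Theorem 5.2.1).

The paper is organized as follows.

In §2 we fix notation and recall the QDP.

In §3 we prove the deformation theorems for integral twists and 2-cocycles.

In §4 we compare integral and polar objects.

Finally, in §5 we determine the range of the deformation procedure.

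## 2. Quantum groups, Drinfeld's functors, and deformations

This section collects definitions and a few elementary facts.

### 2.1. Hopf and Lie deformations

For a bialgebra $H$, put $H^+=\operatorname{Ker}\epsilon$, and let $\Delta^{(n)}:H\to H^{\otimes n}$ be the iterated coproduct. Set $\delta_0=\epsilon$ and $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^{(n)}$, so that $\delta_{n+1}=(\delta_1\otimes\delta_n)\Delta$. For $S\subseteq\{1,\dots,n\}$, let $\delta_S$ be $\delta_{|S|}$ placed in the factors indexed by $S$. Then $\Delta^{(n)}=\sum_S\delta_S$.

An invertible $\mathcal F\in H^{\otimes2}$ is *normalized* if $(\epsilon\otimes\mathrm{id})\mathcal F=1=(\mathrm{id}\otimes\epsilon)\mathcal F$. For such an $\mathcal F$, put
$$\Delta^{\mathcal F}=\mathcal F\,\Delta(\cdot)\,\mathcal F^{-1},\qquad \partial\mathcal F=\big(\mathcal F_{23}\,(\mathrm{id}\otimes\Delta)\mathcal F\big)^{-1}\,\mathcal F_{12}\,(\Delta\otimes\mathrm{id})\mathcal F .$$
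We call $\mathcal F$ a *twist* if $\partial\mathcal F=1$. We call it a *pseudo-twist* if $\Delta^{\mathcal F}$ is merely coassociative. In both cases we obtain a bialgebra $H^{\mathcal F}$.

Dually, let $\sigma$ be a convolution invertible bilinear form with $\sigma(1,-)=\epsilon=\sigma(-,1)$. It is a *pseudo-2-cocycle* if the product
$$a\cdot_\sigma b=\sigma(a_{(1)},b_{(1)})\,a_{(2)}b_{(2)}\,\sigma^{-1}(a_{(3)},b_{(3)})$$
is associative, and we then obtain a bialgebra $H_\sigma$. Every 2-cocycle has this property.

A *Lie twist* of a Lie bialgebra $(\mathfrak g,\delta)$ is an antisymmetric $c\in\mathfrak g\otimes\mathfrak g$ such that $\delta^c(x)=\delta(x)-\mathrm{ad}_x(c)$ defines a Lie bialgebra $\mathfrak g^c$. This means that a certain Yang–Baxter tensor built from $\delta$ and $c$ is invariant [GG, Definition 2.1.3]. We call $c$ *strong* if that tensor vanishes.

### 2.2. Drinfeld's subalgebra

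Let $\Bbbk$ be any field and $U$ a topologically free bialgebra over $\Bbbk[[\hbar]]$. Tensor powers of $U$ are completed, closures are $\hbar$-adic, and a bar denotes reduction modulo $\hbar$. Define
$$U'=\{x\in U:\ \delta_n(x)\in\hbar^nU^{\otimes n}\ \text{for all } n\},\qquad B(U)=\text{the closure of } U\otimes U' \text{ in } U^{\otimes2}.$$
Expanding the first factor in a topological basis of $U$ gives
$$B(U)=\{X\in U^{\otimes2}:\ (\mathrm{id}\otimes\delta_n)X\in\hbar^nU^{\otimes(n+1)}\ \text{for all } n\}.\tag{2.1}$$

Part (a) of the next lemma is standard [KT], [Ga1].

**Lemma 2.2.1.**

*(a) $U'$ is a closed subalgebra of $U$, and $[U',U']\subseteq\hbar U'$.*

*(b) $\Delta(x)\in1\otimes x+\hbar B(U)$ for all $x\in U'$.*

*(c) Let $C\subseteq U$ be a submodule. Suppose that, for all $x\in C$, the element $\Delta(x)-1\otimes x$ lies in $\hbar$ times the closure of $U\otimes C$. Then $C\subseteq U'$.*

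*Proof.* (a) We have $\delta_n(xy)=\sum_{S\cup T=\{1,\dots,n\}}\delta_S(x)\delta_T(y)$, so $U'$ is a subalgebra, and it is clearly closed. In $\delta_n([x,y])$ the terms with $S\cap T=\emptyset$ cancel. The others are divisible by $\hbar^{n+1}$.

(b) The element $Y=\Delta(x)-1\otimes x$ satisfies $(\mathrm{id}\otimes\delta_n)Y=\delta_{n+1}(x)$. It is divisible by $\hbar$, since $Y=\delta_1(x)\otimes1+\delta_2(x)$. Now apply (2.1) to $\hbar^{-1}Y$.

(c) The formula $\delta_{n+1}=(\delta_1\otimes\delta_n)\Delta$ gives $\delta_n(C)\subseteq\hbar^nU^{\otimes n}$ by induction on $n$. $\square$

### 2.3. The Quantum Duality Principle and polar elements

By the *standard setting* we mean that $\operatorname{char}\Bbbk=0$ and that $U$ is a QUEA quantizing a Lie bialgebra $\mathfrak g$ of finite dimension $N$. We use the following facts from [Dr1, §7] and [Ga1], recalled in [GG, §2.4].

- $F=U'$ is a QFSHA, and its formal Poisson group has cotangent Lie bialgebra $\mathfrak g$.
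- Every QFSHA $F$ of a finite-dimensional formal group arises in this way from $U=F^\vee$, the $\hbar$-adic completion of $\sum_n\hbar^{-n}(F^+)^n$.
- $(U^{\otimes r})'$ is the completed tensor power $F^{\widetilde\otimes r}$. In particular, $\Delta(F)\subseteq(U^{\otimes2})'$.
- A basis $x_1,\dots,x_N$ of $\mathfrak g$ has lifts $y_i\in U^+$ with $\hbar y_i\in F$. The classes of the $\hbar y_i$ are formal coordinates for $F/\hbar F$.

The ordered monomials $y^\alpha$ form a topological basis of $U$. Symmetrization identifies $U(\mathfrak g)^{\otimes r}$ with $S(\mathfrak g)^{\otimes r}$, as a coalgebra and as a $\mathfrak g$-module. Degrees, bidegrees and homogeneous components refer to this identification. The notation $w=w_0+\hbar^mX+\cdots$, with $X\in U(\mathfrak g)^{\otimes r}$, specifies $w-w_0$ modulo $\hbar^{m+1}$.

**Lemma 2.3.1.** *Let $W=U^{\otimes r}$. An element of $W'$ of the form $\hbar^mX+\cdots$ exists if and only if $\deg X\le m$. Moreover, $W'$ is the closed span of the monomials $\hbar^m y^{\alpha_1}\otimes\dots\otimes y^{\alpha_r}$ with $m\ge\sum_j|\alpha_j|$.*

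*Proof.* These monomials lie in $W'$ by Lemma 2.2.1(a), and they provide every $X$ of degree at most $m$. Conversely, if $\hbar^mX+\cdots\in W'$, then $\delta_{m+1}(X)=0$ in $U(\mathfrak g^{\oplus r})^{\otimes(m+1)}$. This means $\deg X\le m$. Subtracting monomials and iterating proves the last claim. $\square$

**Definition 2.3.2.** An element $w\in1+\hbar U^{\otimes r}$ is *polar* if $\hbar\log w\in(U^{\otimes r})'$. We write $P_r$ for the set of polar elements. $\diamondsuit$

The twists of $U$ that lie in $P_2$ are exactly the polar twists of $F$ in [GG, Definition 3.4.3].

**Lemma 2.3.3.**

*(a) $P_r$ is a closed group that normalizes $(U^{\otimes r})'$. Inserting a factor $1$, or applying $\Delta$ or $\epsilon$ to one factor, preserves polarity.*

*(b) For $m\ge1$, a polar element $1+\hbar^mX+\cdots$ exists if and only if $\deg X\le m+1$. If the counit on each factor kills $X$, this element can be chosen so that the counit on each factor sends it to $1$.*

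*(c) Every normalized element of $P_2$ lies in $B(U)$.*

*Proof.* Put $W=U^{\otimes r}$. By Lemma 2.2.1(a), $\hbar W\cap\hbar^{-1}W'$ is a closed Lie algebra whose adjoint action preserves $W'$. The Baker–Campbell–Hausdorff formula gives the first claim of (a). The maps in the second claim are continuous algebra morphisms that preserve Drinfeld's subalgebras.

Part (b) follows from Lemma 2.3.1 by exponentiating monomials.

In (c), the logarithm involves only monomials $\hbar^my^\alpha\otimes y^\beta$ with $|\alpha|\ge1$ and $|\alpha|+|\beta|\le m+1$. Hence $|\beta|\le m$. So the logarithm lies in the closed subalgebra $B(U)$, and so does its exponential. $\square$

**Remark 2.3.4.** Inverting $\hbar$ in $U^{\otimes2}$ produces no further twists. Indeed, $U(\mathfrak g)^{\otimes2}$ is a domain whose units are scalars. Therefore every normalized unit of $U^{\otimes2}[\hbar^{-1}]$ lies in $1+\hbar U^{\otimes2}$. Seen from $F$, the logarithm of such an element may have poles of any order, even unbounded.

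## 3. Deformations by integral objects

In this section we prove the two deformation theorems. Neither proof uses logarithms.

### 3.1. Deformations by integral twist

Let $\Bbbk$ and $U$ be arbitrary, as in §2.2.

**Definition 3.1.1.** An element of $1+\hbar U^{\otimes2}$ is *integral* if it lies in $B(U)$. $\diamondsuit$

**Theorem 3.1.2.** *Let $\mathcal F=1+\hbar X+\cdots$ be an integral pseudo-twist of $U$. Then:*

*(a) $(U^{\mathcal F})'=U'$.*

*(b) Suppose $\overline U$ is cocommutative, with cobracket $\delta$ induced by $\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})$. Then the new cobracket is*
$$\delta^{\mathcal F}(x)=\delta(x)-[\Delta(x),X-X_{21}].$$
*If $\mathcal F$ is a twist, then $X\in\operatorname{Prim}(\overline U)^{\otimes2}$.*

*(c) In the standard setting, $\Delta^{\mathcal F}$ makes the algebra $F$ into a QFSHA with cotangent Lie bialgebra $\mathfrak g^c$. Here $c$ is the component of $X-X_{21}$ in $\mathfrak g\otimes\mathfrak g$.*

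*Proof.* (a) Write $B=B(U)$. It is a closed subalgebra, so $\mathcal F^{-1}=\sum_n(1-\mathcal F)^n$ lies in $B$. Let $x\in U'$. By Lemma 2.2.1(a) and continuity, $[B,1\otimes x]\subseteq\hbar B$. Hence, by Lemma 2.2.1(b),
$$\Delta^{\mathcal F}(x)\in\mathcal F(1\otimes x)\mathcal F^{-1}+\hbar B=1\otimes x+[\mathcal F,1\otimes x]\,\mathcal F^{-1}+\hbar B\subseteq1\otimes x+\hbar B .$$
Lemma 2.2.1(c), applied to $U^{\mathcal F}$ with $C=U'$, gives $U'\subseteq(U^{\mathcal F})'$.

It follows that $\mathcal F^{-1}\in B(U)\subseteq B(U^{\mathcal F})$. So $\mathcal F^{-1}$ is an integral pseudo-twist of $U^{\mathcal F}$, and it deforms $U^{\mathcal F}$ back to $U$. The same argument then gives the opposite inclusion.

(b) The formula is the first-order expansion of $\Delta^{\mathcal F}$. Normalization gives $X\in\overline U^+\otimes\overline U^+$, and (2.1) gives $(\mathrm{id}\otimes\delta_2)X=0$. The twist equation at first order reads $(\delta_2\otimes\mathrm{id})X=(\mathrm{id}\otimes\delta_2)X$. So both factors of $X$ are primitive.

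(c) The bialgebra $U^{\mathcal F}$ reduces to $U(\mathfrak g)$ modulo $\hbar$, so it is a QUEA. For $x\in\mathfrak g$, apply the equivariant projection onto $\mathfrak g\otimes\mathfrak g$ to the formula in (b). This gives $\delta^{\mathcal F}=\delta^c$. The claim now follows from (a) and the QDP. $\square$

By Lemma 2.3.3(c), this theorem contains the deformation theorem for polar twists.

**Example 3.1.3.** Over any field, let $A$ be the smash product of $\Bbbk[E]$ with the hyperalgebra of the multiplicative group. The latter has basis $\binom hn$ for $n\geq0$. Here $E$ is primitive and $f(h)E=Ef(h+1)$. Put $U=A[[\hbar]]$ and $t=1+\hbar E$, and consider the Jordanian twist (cf. [GZ])
$$\mathcal F=\sum_{n\ge0}\binom hn\otimes(\hbar E)^n .$$

Vandermonde's identity gives $(\Delta\otimes\mathrm{id})\mathcal F=\mathcal F_{13}\mathcal F_{23}$. Pascal's identity gives $\mathcal F(E\otimes1)=(E\otimes t)\mathcal F$, and hence $\mathcal F\Delta(t)=(t\otimes t)\mathcal F$. So both sides of the twist equation equal $\sum_n\binom hn\otimes(t\otimes t-1)^n\mathcal F$.

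Since $\hbar E\in U'$, this twist is integral. Theorem 3.1.2 therefore applies in every characteristic, although $\log t$ exists only in characteristic zero.

### 3.2. Deformations by integral 2-cocycle

Let $R$ be a commutative ring, $\hbar\in R$ a non-zero-divisor, and $K$ an $R$-bialgebra without $\hbar$-torsion. Put $\mathbb K=K[\hbar^{-1}]$ and $M=\hbar^{-1}K^+$. Let $K^\vee$ be the $R$-subalgebra of $\mathbb K$ generated by $M$. This is Drinfeld's functor in the global form of [Ga2], and $K\subseteq K^\vee$.

Tensor products of submodules of $\mathbb K$ denote their images in the tensor powers of $\mathbb K$. For $a\in M$ we have $\Delta(a)\in a\otimes1+1\otimes a+\hbar M\otimes M$. Taking products gives
$$\Delta(K^\vee)\subseteq K^\vee\otimes K^\vee,\qquad(\Delta-\Delta^{\mathrm{op}})(K^\vee)\subseteq\hbar K^\vee\otimes K^\vee .\tag{3.1}$$

**Definition 3.2.1.** A pseudo-2-cocycle $\sigma$ of $\mathbb K$, with values in $R[\hbar^{-1}]$, is *integral* if $\sigma^{\pm1}(K,K^\vee)\subseteq R$. $\diamondsuit$

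Such a form may have poles of arbitrarily high order on $K^\vee\times K^\vee$.

**Theorem 3.2.2.** *Let $\sigma$ be an integral pseudo-2-cocycle. Then:*

*(a) $K$ and $K^\vee$ are closed under $\cdot_\sigma$, and $(K_\sigma)^\vee=K^\vee$ as submodules of $\mathbb K$. If $K$ is a Hopf algebra and $\sigma$ is a 2-cocycle, both are stable under the deformed antipode.*

*(b) For $a,b\in M$, put $\gamma(a,b)=\hbar\sigma(a,b)-\hbar\sigma(b,a)\in R$ and $a_{[1]}\otimes a_{[2]}=\hbar^{-1}(\Delta-\Delta^{\mathrm{op}})(a)$. Then*
$$a\cdot_\sigma b-b\cdot_\sigma a\equiv[a,b]+\gamma(a_{[1]},b)\,a_{[2]}-\gamma(b_{[1]},a)\,b_{[2]}\pmod{\hbar K^\vee}.$$

*Proof.* (a) The forms $\sigma^{\pm1}$ are $R$-valued on $K\times K$, so $K_\sigma$ is defined. We claim that
$$K^+\cdot_\sigma K^\vee\subseteq\hbar K^\vee .\tag{3.2}$$

Take $a\in K^+$ and $b\in K^\vee$. In the formula for $a\cdot_\sigma b$, split $a_{(2)}$ as $\epsilon(a_{(2)})+a_{(2)}^+$. The terms containing $a_{(2)}^+$ lie in $\hbar K^\vee$, by integrality and because $K^+\subseteq\hbar K^\vee$. In the remaining terms, (3.1) lets us exchange $b_{(2)}$ and $b_{(3)}$ modulo $\hbar$. So, modulo $\hbar K^\vee$,
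$$a\cdot_\sigma b\equiv\sigma(a_{(1)},b_{(1)})\,b_{(2)}\,\sigma^{-1}(a_{(2)},b_{(3)})\equiv\sigma(a_{(1)},b_{(1)})\,\sigma^{-1}(a_{(2)},b_{(2)})\,b_{(3)}=\epsilon(a)b=0 .$$
This proves (3.2).

Hence $M\cdot_\sigma K^\vee\subseteq K^\vee$, and so $(K_\sigma)^\vee\subseteq K^\vee$. This inclusion shows that $\sigma^{-1}$ is an integral pseudo-2-cocycle for $K_\sigma$. It deforms $K_\sigma$ back to $K$, so the same argument gives $K^\vee\subseteq(K_\sigma)^\vee$. In particular, $K^\vee$ is closed under $\cdot_\sigma$.

In the Hopf case, $K_\sigma$ has an antipode [Doi]. It preserves $M$ and is antimultiplicative, so it preserves $(K_\sigma)^\vee$.

(b) Expand $\Delta^{(3)}(a)=\sum_S\delta_S(a)$ and $\Delta^{(3)}(b)=\sum_T\delta_T(b)$ in $a\cdot_\sigma b$. Here $S$ and $T$ are nonempty, and $\delta_S(a)\in\hbar^{|S|-1}M^{\otimes S}$.

The term indexed by $(S,T)$ vanishes unless $S$ and $T$ meet $\{1,3\}$ in the same set $E$. In that case it lies in $\hbar^{|S|+|T|-2-|E|}K^\vee$, because $\sigma^{\pm1}(M,M)\subseteq\hbar^{-1}R$. The terms with $2\notin S\cup T$ add up to $(\sigma*\sigma^{-1})(a,b)=0$. Among the others, the exponent is positive except in five cases.

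Write $\delta_2(a)=\hbar\,a'\otimes a''$, $s=\hbar\sigma$ and $t=\hbar\sigma^{-1}$. The five cases give
$$a\cdot_\sigma b\equiv ab+s(a',b)a''+s(a,b')b''+t(a'',b)a'+t(a,b'')b'.$$
The identity $(\sigma*\sigma^{-1})(a,b)=0$ also gives $t\equiv-s$ modulo $\hbar$ on $M\times M$. Therefore
$$a\cdot_\sigma b\equiv ab+s(a_{[1]},b)\,a_{[2]}+s(a,b_{[1]})\,b_{[2]}.$$
Antisymmetrizing in $a$ and $b$ proves the claim. $\square$

**Example 3.2.3.** Let $\pi:K\to R[\Lambda]$ be a Hopf morphism to the group algebra of an abelian group. Let $\beta:\Lambda\times\Lambda\to R^\times$ be a bicharacter with $\beta\equiv1\pmod\hbar$. Then $\sigma=\beta\circ(\pi\otimes\pi)$ is a 2-cocycle.

For $a\in K$, the form $\sigma^{\pm1}(a,-)$ is an $R$-linear combination of characters congruent to $\epsilon$ modulo $\hbar$. Each such character maps $M$, and hence $K^\vee$, into $R$. So $\sigma$ is integral.

Taking $R=\mathbb Z[q^{\pm1}]$ and $\hbar=q-1$ gives toral 2-cocycles of the kind studied in [GG2].

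### 3.3. Duality issues

Let $H$ be a QUEA in the standard setting. Put $F=H^*$, $U=F^\vee$ and $K=H'$. By [Ga1], $K=U^*$, and $H$ is the continuous dual of $F$.

A twist $\mathcal F$ of $U$ defines a 2-cocycle $\sigma(a,b)=\langle a\otimes b,\mathcal F\rangle$ of $K$. It extends to $K[\hbar^{-1}]$, and so to the dense subalgebra $H_0=\sum_n\hbar^{-n}(K^+)^n$ of $H$. The polar 2-cocycles of $H$ are those for which $\mathcal F$ is polar [GG, Proposition 4.1.2].

For $a_j\in K^+$ we have $\langle a_1\cdots a_n,x\rangle=\langle a_1\otimes\dots\otimes a_n,\delta_n(x)\rangle$. Hence
$$x\in F\iff\langle H_0,x\rangle\subseteq\Bbbk[[\hbar]].\tag{3.3}$$
Thus $\mathcal F$ is integral if and only if $\sigma(K,H_0)\subseteq\Bbbk[[\hbar]]$.

The product $\cdot_\sigma$ is the transpose of $\Delta^{\mathcal F}$. It therefore extends to $H$ exactly when $\Delta^{\mathcal F}(F)\subseteq F\widetilde\otimes F$. Every statement about twists in this paper thus has a transposed statement about 2-cocycles of QUEAs.

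**Remark 3.3.1.** The form $\sigma$ itself need not extend from $H_0$ to $H$, so [GG, Lemma 3.3.2] has to be read on $H_0$. For instance, on $\Bbbk[x,y][[\hbar]]$ there is a polar 2-cocycle with $\sigma(x^m,y^n)=\delta_{m,n}\,n!\,\hbar^{-n}$. It diverges on the pair $\big(\sum_n\hbar^nx^{n^2},\sum_n\hbar^ny^{n^2}\big)$.

## 4. Integral vs. polar

From now on we work in the standard setting. We show that polarity, a condition on a logarithm, can be tested linearly on one tensor factor.

### 4.1. Some auxiliary results

View $S(\mathfrak g)^{\otimes r}$ as the space of polynomials on $(\mathfrak g^*)^r$. For polynomials $f$ and $X$ in one and two vector variables, put
$$df(a,b)=f(a+b)-f(a)-f(b),$$
$$dX(a,b,c)=X(a,b)+X(a+b,c)-X(b,c)-X(a,b+c).$$
These operators preserve total degree, and $d(df)=0$. If $f$ is homogeneous of degree $n\ge2$, then $df(a,a)=(2^n-2)f(a)$. So $d$ is injective on such $f$.

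For $m\ge1$ and normalized $\mathcal F,\mathcal G\in1+\hbar U^{\otimes2}$, direct expansion gives
$$\mathcal F=\mathcal G+\hbar^mX+\cdots\ \Longrightarrow\ (\partial\mathcal G)^{-1}\partial\mathcal F=1+\hbar^m\,dX+\cdots.\tag{4.1}$$

Part (b) of the next lemma belongs to Drinfeld's computation of co-Hochschild cohomology [Dr2].

**Lemma 4.1.1.** *Let $X$ be homogeneous of degree $n\ge3$, with $X(0,b)=0=X(a,0)$ and $dX=0$.*

*(a) If the component of $X$ of bidegree $(1,n-1)$ vanishes, then $X=0$.*

*(b) $X=df$ for some homogeneous $f$ of degree $n$.*

*Proof.* Let $\partial_i$ denote the partial derivatives in the first vector variable, and put $\omega_i(b)=(\partial_iX)(0,b)$. Differentiating $dX=0$ at $a=0$ gives
$$(\partial_iX)(b,c)=\omega_i(b+c)-\omega_i(b).$$

In case (a) all the $\omega_i$ vanish, so $X(b,c)=X(0,c)=0$.

In general, equality of mixed derivatives shows that $\partial_j\omega_i-\partial_i\omega_j$ is invariant under translation. It is homogeneous of degree $n-2\geq1$, so it vanishes. Thus $\omega_i=\partial_if$ for some $f$ homogeneous of degree $n$. Now (a) applies to $X-df$. $\square$

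### 4.2. A linear criterion for polarity

Fix $\xi_1,\dots,\xi_N\in U^*$ whose reductions modulo $\hbar$ restrict to a basis of $\mathfrak g^*$.

**Theorem 4.2.1.** *Let $\mathcal F$ be a twist of $U$. More generally, let $\mathcal F\in1+\hbar U^{\otimes2}$ be normalized, with $\partial\mathcal F$ polar. The following are equivalent:*

*(a) $\mathcal F$ is polar;*

*(b) $\mathcal F$ is integral;*

*(c) $(\xi_i\otimes\mathrm{id})\mathcal F\in U'$ for $i=1,\dots,N$.*

*The same holds with the two tensor factors exchanged in (b) and (c).*

*Proof.* Lemma 2.3.3(c) gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is clear.

Assume (c). We construct normalized $\mathcal G_m\in P_2$ with $\mathcal F\equiv\mathcal G_m\pmod{\hbar^m}$, starting from $\mathcal G_1=1$. Write
$$\mathcal F=\mathcal G_m+\hbar^mX+\cdots,\qquad X\in U(\mathfrak g)^+\otimes U(\mathfrak g)^+ .$$
Both $\partial\mathcal F$ and $\partial\mathcal G_m$ are polar. By (4.1) and Lemma 2.3.3(b),
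$$\deg dX\le m+1.\tag{4.2}$$
Both $\mathcal F$ and $\mathcal G_m$ satisfy (c). So Lemma 2.3.1, applied to $(\xi_i\otimes\mathrm{id})(\mathcal F-\mathcal G_m)$, gives
$$\deg\,(\overline{\xi_i}\otimes\mathrm{id})X\le m\qquad(i=1,\dots,N).\tag{4.3}$$

Suppose that $n=\deg X\ge m+2$, and let $X_n$ be the top component of $X$. By (4.2), $dX_n=0$.

Every component of $X$ has degree at least $1$ in the first factor. So the part of degree $n-1$ in $(\overline{\xi_i}\otimes\mathrm{id})X$ comes only from the component of bidegree $(1,n-1)$. Since $n-1>m$, this part vanishes by (4.3). The $\overline{\xi_i}$ separate the points of $\mathfrak g$, so the component of bidegree $(1,n-1)$ vanishes. Lemma 4.1.1(a) gives $X_n=0$, a contradiction.

Hence $\deg X\le m+1$. Choose a normalized polar element $\mathcal H=1+\hbar^mX+\cdots$ and put $\mathcal G_{m+1}=\mathcal G_m\mathcal H$. This completes the induction. As $P_2$ is closed, $\mathcal F$ is polar.

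For the last claim, apply the result to $\mathcal F_{21}$ and $U^{\mathrm{cop}}$. $\square$

**Corollary 4.2.2.** *In the notation of §3.3, let $a_1,\dots,a_N\in H^+$ lift a basis of the Lie algebra of $H$, with $\hbar a_i\in H'$. Then the 2-cocycle $\sigma$ is polar if and only if*
$$\sigma(a_i,b)\in\hbar^{-1}\Bbbk[[\hbar]]\qquad\text{for all } i \text{ and all } b\in H_0 .$$

*Proof.* The classes of the $\hbar a_i$ are formal coordinates for $K/\hbar K$. Take $\xi_i=\hbar a_i$ in Theorem 4.2.1 and use (3.3). $\square$

**Remarks 4.2.3.** (a) In [GG, Theorem 4.3.2], a twist of $U$ is shown to be polar when it satisfies both $R$-matrix identities. Theorem 4.2.1 replaces that assumption by a necessary and sufficient one. In particular, one identity is enough. Indeed, $(\mathrm{id}\otimes\Delta)\mathcal F=\mathcal F_{13}\mathcal F_{12}$ gives
$$(\mathrm{id}\otimes\delta_n)\mathcal F=(\mathcal F_{1,n+1}-1)\cdots(\mathcal F_{12}-1),$$
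which is divisible by $\hbar^n$.

(b) We also recover [EH1, Theorem 0.1]. If $\mathcal R\equiv1\pmod\hbar$ satisfies both $R$-matrix identities, then $\mathcal R_{32}$ is a twist of $U\otimes U$. It is integral by the analogous formula for $(\delta_n\otimes\mathrm{id})\mathcal R$. Hence $\mathcal R$ is polar.

(c) The hypothesis on $\partial\mathcal F$ cannot be dropped. If $z\in U$ is central and primitive with $\overline z\ne0$, then $1+\hbar z^2\otimes z$ is an integral pseudo-twist that is not polar.

## 5. The range of the deformation procedure

We now determine which twists deform $F$. We then show that not every Lie twist can be reached.

### 5.1. Twists with arbitrary poles

We say that a pseudo-twist $\mathcal F$ of $U$ *deforms $F$* if $\Delta^{\mathcal F}(F)\subseteq F\widetilde\otimes F$. The gauge group $\Gamma=\{u\in1+\hbar U:\epsilon(u)=1\}$ acts on twists by
$$u\cdot\mathcal F=(u\otimes u)\,\mathcal F\,\Delta(u)^{-1}.$$
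The subgroup $\Gamma_{\mathrm{pol}}=\Gamma\cap P_1$ preserves polar twists. For $u,v\in\Gamma$ and $m\geq1$,
$$u=v+\hbar^mf+\cdots\ \Longrightarrow\ u\cdot\mathcal F=v\cdot\mathcal F-\hbar^m\,df+\cdots.\tag{5.1}$$

Part (a) of the next theorem goes back to [HT, §4] and [EH3, Proposition 5.2], and we include the proof for completeness. That a gauge transformation conjugates $U'$ is observed in [EH2, §1].

**Theorem 5.1.1.** *Let $\mathcal F$ be any twist of $U$. Then:*

*(a) $\mathcal F=u\cdot\mathcal G$ for some $u\in\Gamma$ and some polar twist $\mathcal G$.*

*(b) $\mathcal F$ is polar if and only if $u\in\Gamma_{\mathrm{pol}}$. Hence the coset $u\,\Gamma_{\mathrm{pol}}$ depends only on $\mathcal F$, and polar twists modulo $\Gamma_{\mathrm{pol}}$ correspond bijectively to all twists modulo $\Gamma$.*

*(c) $\mathcal F$ deforms $F$ if and only if $uFu^{-1}=F$. In that case the deformed algebra is a QFSHA, and $\mathrm{Ad}(u)$ is an isomorphism onto it from the polar deformation of $F$ by $\mathcal G$.*

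*Proof.* (a) Suppose $u_m\cdot\mathcal F=\mathcal G_m+\hbar^mX+\cdots$, with $u_m\in\Gamma$ and $\mathcal G_m$ normalized and polar. We start from $u_1=1$ and $\mathcal G_1=1$.

As in (4.2), $\deg dX\le m+1$. By Lemma 4.1.1(b), there is $f\in U(\mathfrak g)^+$ with $\deg(X-df)\le m+1$. Multiply $u_m$ on the left by an element $1+\hbar^mf+\cdots$ of $\Gamma$. By (5.1), this replaces $X$ by $X-df$, which we absorb into $\mathcal G_m$ using Lemma 2.3.3(b).

Both sequences converge. In the limit, $u_\infty\cdot\mathcal F$ is a polar twist.

(b) If $u$ is polar, so is $u\cdot\mathcal G$. Conversely, suppose that $u\cdot\mathcal G$ is polar. Write $u=v_m+\hbar^mf+\cdots$ with $v_m\in\Gamma_{\mathrm{pol}}$, starting from $v_1=1$. By (5.1), the polar element $(v_m\cdot\mathcal G)^{-1}(u\cdot\mathcal G)$ equals $1-\hbar^m\,df+\cdots$. Hence $\deg df\le m+1$.

Since $d$ is injective in degrees at least $2$, we get $\deg f\le m+1$. So $f$ can be absorbed into $v_m$, and in the limit $u\in\Gamma_{\mathrm{pol}}$.

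If also $\mathcal F=u'\cdot\mathcal G'$ with $\mathcal G'$ polar, apply this to $\mathcal G'=(u'^{-1}u)\cdot\mathcal G$. This gives the remaining claims.

(c) The map $\mathrm{Ad}(u):U^{\mathcal G}\to U^{\mathcal F}$ is a Hopf isomorphism. By Theorem 3.1.2,
$$(U^{\mathcal F})'=u\,(U^{\mathcal G})'\,u^{-1}=uFu^{-1}.$$
If this equals $F$, all the claims follow from the QDP.

Conversely, suppose that $\mathcal F$ deforms $F$, and let $x\in F$. Then
$$\Delta^{\mathcal F}(x)-1\otimes x=(\delta_1\otimes\mathrm{id})\Delta^{\mathcal F}(x)$$
involves only monomials $\hbar^my^\alpha\otimes y^\beta$ with $|\alpha|\ge1$ and $m\ge|\alpha|+|\beta|$. So it lies in $\hbar B(U)$. Lemma 2.2.1(c) gives $F\subseteq(U^{\mathcal F})'$.

Both modules are closed. By Lemma 2.3.1, applied to $U$ and to $U^{\mathcal F}$, they have the same leading terms at every order in $\hbar$. Successive approximation shows that they are equal. $\square$

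The normalizer of $F$ can often be computed. For $r=1,2$, let $Z_r$ be the commutant of $\Delta^{(r)}(U)$ in $U^{\otimes r}$, so that $Z_1$ is the centre of $U$. Consider the condition

$(L_r)$ every $\mathfrak g$-invariant element of $U(\mathfrak g)^{\otimes r}$ is the reduction of an element of $Z_r$.

It holds whenever $H^1(\mathfrak g,U(\mathfrak g)^{\otimes r})=0$. Indeed, if a lift commutes with $\Delta^{(r)}(U)$ modulo $\hbar^m$, its commutator at order $m$ is a derivation $U(\mathfrak g)\to U(\mathfrak g)^{\otimes r}$. This derivation is inner, so the lift can be corrected. In particular, $(L_1)$ and $(L_2)$ hold for semisimple $\mathfrak g$.

**Proposition 5.1.2.** *Assume $(L_r)$, and let $w\in1+\hbar U^{\otimes r}$. Then $w\,\Delta^{(r)}(F)\,w^{-1}\subseteq F^{\widetilde\otimes r}$ if and only if $w=vz$ with $v\in P_r$ and $z\in Z_r$.*

*Proof.* Sufficiency follows from Lemma 2.3.3(a).

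For necessity, suppose that $w_m=v_m^{-1}wz_m^{-1}=1+\hbar^mX+\cdots$, with $v_m\in P_r$ and $z_m\in Z_r$ congruent to $1$ modulo $\hbar$. The element $w_m$ has the same property as $w$. Therefore $F^{\widetilde\otimes r}$ contains
$$w_m\,\Delta^{(r)}(\hbar y_i)\,w_m^{-1}-\Delta^{(r)}(\hbar y_i)=-\hbar^{m+1}\,\mathrm{ad}_{x_i}(X)+\cdots.$$
So $\deg\mathrm{ad}_{x_i}(X)\le m+1$ for all $i$.

The adjoint action preserves homogeneous components. Hence $X$ is the sum of an element of degree at most $m+1$ and an invariant element. Absorb the first into $v_m$ by Lemma 2.3.3(b), and the second into $z_m$ by $(L_r)$. Then pass to the limit. $\square$

**Corollary 5.1.3.**

*(a) Under $(L_1)$, a twist $\mathcal F$ deforms $F$ if and only if $\mathcal F=\mathcal G\,(z\otimes z)\Delta(z)^{-1}$, with $\mathcal G$ a polar twist and $z\in\Gamma$ central. In that case $\Delta^{\mathcal F}=\Delta^{\mathcal G}$.*

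*(b) If $S(\mathfrak g)^{\mathfrak g}=\Bbbk$, a twist deforms $F$ if and only if it is polar.*

*(c) If $\mathfrak g$ is semisimple, a pseudo-twist deforms $F$ if and only if it lies in $P_2Z_2$.*

*(d) If the Poisson algebra $F/\hbar F$ has a non-constant Casimir element, then some non-polar twist deforms $F$.*

*Proof.* (a) Combine Theorem 5.1.1(c) with Proposition 5.1.2 for $r=1$. In $u=vz$, rescale the two factors by mutually inverse scalars so that both lie in $\Gamma$. Then $\mathcal F=z\cdot(v\cdot\mathcal G)$, and $v\cdot\mathcal G$ is polar. Finally, $(z\otimes z)\Delta(z)^{-1}$ commutes with $\Delta(U)$.

(b) Here $(L_1)$ holds and $Z_1=\Bbbk[[\hbar]]$, so $z=1$ in (a).

(c) This is Proposition 5.1.2 for $r=2$.

(d) Choose $\varphi\in F^+$ whose class is a nonzero Casimir element. Then $[\varphi,F]\subseteq\hbar^2F$ and $\varphi\in\hbar U$. So $u=\exp(\hbar^{-2}\varphi^3)$ lies in $\Gamma$ and normalizes $F$. It is not polar, because $F/\hbar F$ is a domain and hence $\varphi^3\notin\hbar F$. By Theorem 5.1.1, the twist $u\cdot1$ deforms $F$ and is not polar. $\square$

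**Example 5.1.4.** Poles of higher order can give coproducts on $F$ that no polar twist gives. Let $U$ be generated by primitive elements $a,b$ with $[a,b]=\hbar b$. Then $F$ is generated by $h=\hbar a$ and $e=\hbar b$, with $[h,e]=\hbar^2e$. All commutators in $F\widetilde\otimes F$ are divisible by $\hbar^2$, so polar twists do not change $\Delta$ modulo $\hbar$.

Taking $\varphi=h$ in the proof of (d) gives the twist
$$\mathcal F=\exp\big(-3\hbar^{-2}(h^2\otimes h+h\otimes h^2)\big),$$
which has a double pole and deforms $F$. From $he=e(h+\hbar^2)$ we obtain, modulo $\hbar F\widetilde\otimes F$,
$$\Delta^{\mathcal F}(e)\equiv(e\otimes1)\exp(-6\,h\otimes h-3\cdot1\otimes h^2)+(1\otimes e)\exp(-6\,h\otimes h-3\,h^2\otimes1).$$
This differs from $\Delta(e)$.

### 5.2. A Lie twist that cannot be lifted

If $c$ is strong, the formal Poisson groups with cotangent Lie bialgebras $\mathfrak g$ and $\mathfrak g^c$ are isomorphic as formal Poisson manifolds [HT, §3]. Moreover, $c$ lifts to a twist of the Etingof–Kazhdan quantization [EH4], and hence to a polar twist. The Poisson isomorphism also exists for every Lie twist when $\delta=0$ [EH3], [AM]. We show that it fails for general Lie twists.

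**Theorem 5.2.1.** *There are a 7-dimensional Lie bialgebra $\mathfrak g$ and a Lie twist $c$ of $\mathfrak g$ with the following property. No QFSHA with cotangent Lie bialgebra $\mathfrak g$ is isomorphic, as a $\Bbbk[[\hbar]]$-algebra, to a QFSHA with cotangent Lie bialgebra $\mathfrak g^c$.*

*Dually, no QUEA of $\mathfrak g^*$ is isomorphic, as a coalgebra, to a QUEA of $(\mathfrak g^c)^*$.*

*Proof.* Let $V$ have basis $p_1,p_2,x,q_1,q_2,y$. Let $\omega$ be the alternating form with $\omega(p_i,q_i)=1$, all other pairings of basis vectors being zero apart from those forced by antisymmetry.

For $D\in\operatorname{End}(V)$, let $A_D$ be the algebra of formal series in $V$ and one more variable $z$. Make $z$ a primitive Casimir element, and for $v,w\in V$ put
$$\Delta(v)=v\otimes1+\sum_{n\ge0}\frac{z^n}{n!}\otimes D^nv,\qquad\{v,w\}=\int_0^z\omega(e^{tD}v,e^{tD}w)\,dt .$$
The coproduct is coassociative. The Jacobi identity holds because all brackets of generators are series in $z$. Splitting $\int_0^{z_1+z_2}$ at $z_1$ shows that $\Delta$ is a Poisson map.

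So $A_D$ is the function algebra of a formal Poisson group. Its cotangent Lie bialgebra is $V\oplus\Bbbk z$, with $z$ central and
$$[v,w]=\omega(v,w)z,\qquad\delta_D(z)=0,\qquad\delta_D(v)=z\otimes Dv-Dv\otimes z .$$

For $s\in\{0,1\}$, define $D_s$ by
$$x\mapsto p_1+p_2,\qquad y\mapsto q_1-q_2,\qquad p_1\mapsto sp_1,\qquad q_1\mapsto sq_1,\qquad p_2,q_2\mapsto0 .$$
Let $\mathfrak g$ be the Lie bialgebra given by $D_0$, and let $c=p_1\otimes q_1-q_1\otimes p_1$. We have $\mathrm{ad}_v(c)=v\otimes z-z\otimes v$ for $v\in\{p_1,q_1\}$, and the other basis vectors kill $c$. Hence $\delta_{D_0}^{\,c}=\delta_{D_1}$, and $c$ is a Lie twist.

We now compute the rank of the Poisson bracket of $A_{D_s}$ over its fraction field. Put $f(t)=t$ if $s=0$, and $f(t)=e^t-1$ if $s=1$. Then
$$e^{tD_s}x=x+fp_1+tp_2,\qquad e^{tD_s}y=y+fq_1-tq_2,$$
and $e^{tD_s}$ multiplies $p_1$ and $q_1$ by $f'$.

The brackets vanish within $\{p_1,p_2,x\}$ and within $\{q_1,q_2,y\}$. Write $\langle g_1,g_2\rangle=\int_0^zg_1g_2\,dt$. The brackets between the two triples form the matrix
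$$\begin{pmatrix}\langle f',f'\rangle&0&\langle f',f\rangle\\0&z&-z^2/2\\\langle f,f'\rangle&z^2/2&\langle f,f\rangle-z^3/3\end{pmatrix}.$$
Its upper left $2\times2$ block is invertible. Its determinant is
$$z\,\langle f',f'\rangle\Big(\Sigma-\frac{z^3}{12}\Big),\qquad\text{where}\quad\Sigma=\langle f,f\rangle-\frac{\langle f,f'\rangle^2}{\langle f',f'\rangle}.$$

For $s=0$ we get $\Sigma=z^3/12$. For $s=1$ we have $f=f'-1$, so
$$\Sigma=\langle1,1\rangle-\frac{\langle1,f'\rangle^2}{\langle f',f'\rangle}=z-2\,\frac{e^z-1}{e^z+1}=\frac{z^3}{12}-\frac{z^5}{120}+\cdots .$$
Thus the Poisson bracket has rank $4$ on $A_{D_0}$ and rank $6$ on $A_{D_1}$.

A formal Poisson group is determined by its Lie bialgebra [Dr1]. An algebra isomorphism as in the statement would therefore reduce to a Poisson isomorphism $A_{D_0}\cong A_{D_1}$. This would be a formal change of coordinates, which preserves the rank, so we have a contradiction. The dual claim follows by transposition. $\square$

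In particular, whichever quantization is chosen, this Lie twist is not the limit of any twist or pseudo-twist deforming the QFSHA, polar or not.
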